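\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Tabsorb}{Theorem \ref{absorb}}
\newtheorem*{Tlower}{Theorem \ref{lower}}
\newtheorem*{Tsharp}{Theorem \ref{sharp}}
\newtheorem*{Tupper}{Theorem \ref{upper}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\X}{x_\omega}
\newcommand{\net}{\operatorname{net}}
\newcommand{\HH}{\mathcal H}
\newcommand{\ob}[1]{\overline{#1}}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title{Optimal bounds for the equivariant Heegaard genus of reducible 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

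\begin{abstract}
Let a finite group act on a 3-manifold $W$, preserving orientation, and split $W$ equivariantly into irreducible factors. Taylor showed that equivariant Heegaard genus need not be additive under such a splitting. We prove that the equivariant genus of $W$ is at least one third of the sum of the equivariant genera of its factors, and that one third is the best possible constant. For cyclic groups of odd order $k$ the best constant is $k/(3k-2)$, and for involutions of closed manifolds it is $4/7$. We also show that, for every $k\geq 2$, a sum of two $\Z_k$-manifolds can lose the whole genus of one summand, and we find the sharp upper bound for sums along separating spheres.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of orientation-preserving diffeomorphisms of a 3-manifold $W$. We always take $W$ to be compact, connected and oriented, with no spheres in its boundary. The \defn{equivariant Heegaard genus} $\g(W;G)$ is the least genus of a Heegaard splitting in which $G$ preserves each of the two compressionbodies. An \defn{invariant system of summing spheres} is a $G$-invariant union $S$ of disjoint spheres such that no element of $G$ exchanges the sides of a component of $S$, and such that the manifold $W|_S$, obtained by cutting along $S$ and coning off, is irreducible. Such systems exist by the Equivariant Sphere Theorem \cite{MSY}. We write $\g(W|_S;G)$ for the sum of the equivariant genera of the components of $W|_S$, each acted on by its stabilizer.

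For trivial $G$, Haken's lemma gives $\g(W;G)=\g(W|_S;G)$. Taylor \cite{Taylor} showed that this can fail in both directions, even when $S$ is one sphere and $G$ is cyclic of order $k$. He found examples with $\g(W;G)=\g(W|_S;G)+k-1$ for all $k\geq2$, and examples with $\g(W;G)<\g(W|_S;G)$ for $k\geq 7$. His Question 3 asks how the two numbers are related in general. We consider it in the following form.

\medskip
\textbf{Question:} How far below, and how far above, $\g(W|_S;G)$ can $\g(W;G)$ lie?
\medskip

We first show that sub-additivity occurs for every $k\geq 2$, and that the loss can be the entire genus of a summand.

\begin{Tabsorb}
Let $k\geq2$, and let $G=\Z_k$ act on the $k$-fold cyclic branched cover $W_2$ of any prime knot in $S^3$. There are a closed irreducible $G$-manifold $W_1$ and an equivariant sum $W=W_1\#W_2$ along an invariant essential sphere with $\g(W;G)=\g(W_1;G)$. For each $b\geq2$ one can arrange that
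\[
\g(W;G)=\g(W_1;G)=k(b+2)+1,\qquad \g(W_2;G)=(k-1)(b-1).
\]
\end{Tabsorb}

Thus no lower bound of the form $\g(W|_S;G)-\text{constant}$ holds. Taylor's lower bounds on $\g(W;G)$ either count the factors without regard to how large their genera are \cite[Theorem 5.5]{Taylor}, or assume that the factors have no equivariant essential surfaces of low genus \cite[Theorem 5.10]{Taylor}. Our main result is a linear bound with no hypothesis on the factors.

\begin{Tlower}
Let $k$ be the largest order of an element of $G$ having a fixed point in $W$. For every invariant system of summing spheres $S$,
\[
\g(W;G)\ \geq\ \frac{k}{3k-2}\,\g(W|_S;G)\ \geq\ \frac13\,\g(W|_S;G).
\]
If $W$ is closed and $|G|=2$, then $\g(W;G)\geq\frac47\,\g(W|_S;G)$.
\end{Tlower}

\begin{Tsharp}
The constant $k/(3k-2)$ is optimal for every $k\geq3$, even for closed $W$. When $k$ is odd it is optimal for $G=\Z_k$. The constants $1/3$ and $4/7$ are also optimal.
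\end{Tsharp}

In the other direction, suppose that every component of $S$ separates. Taylor proved that $\g(W;G)-\g(W|_S;G)$ is at most $(|G|-1)|S|$ if all point stabilizers are cyclic, and at most $2|G||S|$ otherwise, where $|S|$ is the number of spheres. He suggested that the second bound is probably sharp \cite[Theorem 6.10, Remark 6.11]{Taylor}. In fact the first bound always holds.

\begin{Tupper}
If every component $P$ of an invariant system of summing spheres $S$ separates, and $G_P$ denotes the stabilizer of $P$, then
\[
\g(W;G)\leq\g(W|_S;G)+\sum_{P}\big(|G_P|-1\big).
\]
For every finite $G\subset SO(3)$, equality holds for some closed $W$ with $S$ a single essential sphere.
\end{Tupper}

Some restricted versions of the Question remain open. For $G=\Z_k$ and exactly two summands, we show only that the best constant lies between that of Theorem \ref{lower} and $k/(2k-1)$. We also do not determine it for cyclic groups of even order $k\geq4$, or for $k=2$ and $|G|>2$.

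The closest earlier results concern tunnel number. Morimoto \cite{Morimoto} discovered that it can drop under connected sum, and Kobayashi \cite{Kobayashi} that the drop can be arbitrarily large. Li and Qiu \cite{LQ} constructed, for each $n$, a prime knot whose tunnel number does not increase on summing with any knot of bridge number at most $n$. The examples in Section \ref{sec:sub} develop the mechanism behind theirs and Morimoto's. Scharlemann and Schultens \cite{SS} gave linear lower bounds for the tunnel number of a sum, and Schirmer \cite{Schirmer} showed that it is at least that of either summand.

\subsection*{Orbifolds and Outline}
We work in the quotient orbifold, using the notions recalled in Section \ref{sec:gen}. Section \ref{sec:sub} associates to a knot in Morse position a second knot, whose weighted handles cancel its maxima and minima. For the lower bound we start from the thin position of Taylor and Tomova \cite{TT, Taylor}, which produces a generalized Heegaard splitting of each factor. Ghost arcs prevent these from being amalgamated. In Section \ref{sec:thin} we bound the cost of removing the offending ghost arcs by a second net invariant, which ignores the weights. Section \ref{sec:lower} deduces Theorem \ref{lower} and shows that it is optimal, using iterated satellites. Section \ref{sec:upper} treats the upper bound. Numbered references to \cite{Taylor} follow the arXiv version.

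\section{General Notions, Sums, and Orbifold Heegaard Surfaces}\label{sec:gen}

An \defn{orbifold} $(M,T)$ is a compact orientable 3-manifold $M$ with a properly embedded trivalent graph $T$, possibly having circle components. The edges carry integer weights $\omega\geq2$, and the reciprocals of the three weights at a vertex sum to more than $1$. The points where a transverse surface $F$ meets $T$ are its \defn{punctures}, and
\[
\X(F)=-\chi(F)+\sum_{p\in F\cap T}\Big(1-\frac1{\omega(p)}\Big).
\]
A sphere with $\X<0$ is \defn{spherical}. The quotient $W/G$ is an orbifold that is \defn{nice}: it has no once-punctured sphere, no sphere with exactly two punctures of different weights, and no spherical boundary component.

\subsection{Factorizations}
A \defn{trivial ball} is the cone on a sphere with $0$, $2$ or $3$ punctures. We call it an \defn{empty ball}, an \defn{arc ball} or a \defn{vertex ball} accordingly. An orbifold is \defn{irreducible} if every spherical surface bounds a trivial ball. By the Equivariant Sphere Theorem, $W$ is irreducible if and only if $W/G$ is \cite[Theorem 2.5]{Taylor}. So invariant systems of summing spheres $S$ are the preimages of unions $\ob S$ of disjoint spherical surfaces for which $(M,T)|_{\ob S}$ is irreducible. The next lemma is a form of unique factorization; compare \cite{Petronio} and \cite[Theorem 2.4]{Taylor}.

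\begin{lemma}\label{indep}
The number $\g(W|_S;G)$ does not depend on $S$.
\end{lemma}
\begin{proof}
A spherical surface disjoint from $\ob S$ bounds a trivial ball in $(M,T)|_{\ob S}$. Adding it to $\ob S$ therefore only adds to $W|_S$ some 3-spheres of equivariant genus $0$. Hence disjoint systems give the same number.

Suppose that $\ob S$ meets another system $\ob S'$. Choose an innermost disc in $\ob S$ with at most one puncture, and use it to compress a component $P$ of $\ob S'$ into spheres $P_1$ and $P_2$. By niceness, we may label them so that $P_2$ has $0$ or $2$ punctures and $P_1$ has the same weights as $P$. After surgery on $P_1\cup P_2$, the sphere $P$ bounds a trivial ball. Comparing with $\ob S'\cup P_1\cup P_2$, we see that $(\ob S'\setminus P)\cup P_1\cup P_2$ is a system giving the same number as $\ob S'$. It meets $\ob S$ in fewer curves, and we conclude by induction.
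\end{proof}

\subsection{Orbifold Heegaard splittings}
A \defn{0-handle} is a trivial ball or a product $F\times I$, where $F$ is a closed connected surface with punctures. A \defn{1-handle} or \defn{2-handle} is a copy of $D^2\times I$, attached along $D^2\times\partial I$ or $\partial D^2\times I$ respectively. It is \defn{weighted} if it meets $T$ in $\{0\}\times I$ and \defn{unweighted} if it misses $T$. A 3-handle is an inverted 0-handle.

A \defn{compressionbody} $C$ is a connected union of 0-handles and 1-handles, with nothing attached to the surfaces $F\times\{0\}$. These surfaces form $\partial_-C$, and the rest of the boundary is $\partial_+C$. Attaching 1-handles to the positive boundaries of compressionbodies again yields compressionbodies, since the feet can be shrunk and slid onto 0-handles. An edge of $T\cap C$ missing $\partial_+C$ is a \defn{core loop} if it is a circle without vertices, and a \defn{ghost arc} otherwise.

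A \defn{Heegaard surface} divides $(M,T)$ into two compressionbodies and is the positive boundary of both. The least value of $\X$ on Heegaard surfaces is denoted $\X(M,T)$. For a disconnected orbifold we sum over the components. If $(M,T)=W/G$, then by \cite{Zimmermann} and \cite[Lemma 2.7]{Taylor},
\begin{equation}\label{convert}
|G|\,\X(M,T)=2\g(W;G)-2,\qquad |G|\,\X\big((M,T)|_{\ob S}\big)=2\g(W|_S;G)-2n,
\end{equation}
where $n$ is the number of components of $W|_S$. Also $|G|\,\X(\ob S)=-2|S|$.

Call a handle structure on a compressionbody \defn{reduced} if it has as few handles as possible.

\begin{lemma}\label{reduced}
Give $C$ a reduced handle structure.
\begin{enumerate}
\item A weighted 1-handle either has both feet on one arc ball, forming a core loop, or has no foot on an arc ball, in which case it lies along a ghost arc.
\item Suppose that $\partial_+C$ is a sphere, so that $\partial_-C$ consists of spheres, and that each component of $\partial_-C$ has at least three punctures. Then either $C$ is a single 0-handle, or $\partial_+C$ has more punctures than the positive boundary of any one 0-handle.
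\end{enumerate}
\end{lemma}
\begin{proof}
An arc ball joined to a different 0-handle by a weighted 1-handle can be absorbed into that 0-handle. This gives (1). The same holds for an empty ball and an unweighted 1-handle. In (2) the handles are arranged in a tree. Build $C$ outward from the chosen 0-handle. Each step either attaches a 0-handle with $q\geq2$ punctures by an unweighted 1-handle, adding $q$ punctures, or attaches one with $q\geq3$ punctures by a weighted 1-handle, adding $q-2$.
\end{proof}

\begin{lemma}\label{algebra}
Let $H$ be a Heegaard surface of genus $\gamma$ for a closed orbifold $(M,T)$.
\begin{enumerate}
\item For every prime $p$, $\X(H)\geq2\dim H_1(M;\F_p)-2$.
\item Suppose that $T$ is a link of $\ell\geq1$ components with $|H\cap T|=2\beta$, and that there are $3^d$ homomorphisms from $\pi_1(M\setminus T)$ to the symmetric group $\mathfrak S_3$, all having the same composition with the sign map. Then $\gamma+\beta+\ell-1\geq d$.
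\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $H$ is a Heegaard surface for $M$. For (2), the group $\pi_1(H\setminus T)$ surjects onto $\pi_1(C\setminus T)$ for each side $C$ of $H$. So each $\pi_1(C\setminus T)$ surjects onto $\pi_1(M\setminus T)$. One side has at most $\ell-1$ core loops, and its group is generated by $\gamma+\beta+\ell-1$ elements. A homomorphism with prescribed sign has three possible values on each generator.
\end{proof}

We will apply (2) to Fox 3-colorings of pretzel links. The only computation needed is that a column of $3$ or $6$ crossings carries any pair of colors at its top to the same pair at its bottom.

\subsection{Curves and gluing maps}
Let $d$ be distance in the curve complex. For a handlebody $V$ of genus at least 2, let $\mathcal D(V)$ be the set of essential curves in $\partial V$ that bound discs in $V$. We use four known facts.
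\begin{enumerate}
\item[(F1)] If $Q\subset V$ is an incompressible annulus or pair of pants that is not boundary-parallel, then each component of $\partial Q$ is within distance $1-\chi(Q)$ of $\mathcal D(V)$ \cite[Proposition 2.5]{Scharlemann}.
\item[(F2)] Some homeomorphism $\phi$ of $\partial V$ satisfies $d(\mathcal D(V),\phi^N\mathcal D(V))\to\infty$ \cite{Hempel, AS}. Hence $d(\mathcal D(V),\phi^{\pm N}c)\to\infty$ for every essential curve $c$.
\item[(F3)] If $\phi$ is pseudo-Anosov and $c,c'$ are essential nonperipheral curves, then $d(c,\phi^Nc')\to\infty$ \cite{MM}.
\item[(F4)] Let $\Sigma$ be a closed orientable surface, possibly with marked points, and let $p$ be a prime not dividing $n$. The $n$th power of a Dehn twist preserves, up to conjugacy, every homomorphism from the fundamental group of the punctured surface to a group of order $n$. Products of such powers realize every symplectic automorphism of $H_1(\Sigma;\F_p)$, since the twists act as transvections, which generate the symplectic group and have order $p$. In particular, these products act transitively on nonzero vectors and on Lagrangian subspaces.
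\end{enumerate}

\section{Examples of sub-additivity}\label{sec:sub}

Let $f$ be the standard height function on $S^3$. A link is in \defn{Morse position} if it misses the poles and $f$ restricts to a Morse function with distinct critical values. Fix $h\geq2$.

\begin{definition}
Let $K$ be a knot in Morse position meeting each level sphere in at most $2h$ points. A \defn{mate} of $K$ is a pair $(M^*,K^*)$ built as follows. Begin with a handlebody of genus $h$, and go through the critical points of $K$ from bottom to top.
\begin{itemize}
\item At a minimum, attach a weighted 2-handle along a nonseparating curve. Match the two new punctures with the two new strands of $K$.
\item At a maximum, attach a weighted 1-handle to the punctures matched with the two strands that meet there.
\end{itemize}
Finally, close up with a handlebody of genus $h$.
\end{definition}

At the stage corresponding to a regular value $t$, the boundary is connected and has genus $h-\frac12|K\cap f^{-1}(t)|$. So the required curves exist. We call these boundaries the \defn{levels} of the mate. The arcs in the handles fit together as the arcs of $K$ do, so $K^*$ is a knot.

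Now let $L$ be a link in Morse position with $\ell$ components and $b$ maxima in all, each component meeting each level in at most $2h$ points. Choose a mate for each component. Glue the exteriors of the mates to the exterior of $L$ along the boundary tori, so that the meridians lying in corresponding levels are identified. We obtain a closed manifold $Z$, in which corresponding levels join up to form closed \defn{level surfaces}.

\begin{proposition}\label{glue}
The exterior in $Z$ of $q$ disjoint simple closed curves, each lying in a level surface, has a Heegaard splitting of genus $\ell(h-1)+b+q$.
\end{proposition}
\begin{proof}
Cut $Z$ along level surfaces that separate the critical points of $L$ from each other and from the poles. The bottom piece is a ball together with $\ell$ handlebodies of genus $h$. It has $\ell+1$ 0-handles and $\ell h$ 1-handles. The top piece contributes only 2-handles and 3-handles.

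Consider a piece containing a minimum. Its lower level surface is $P\cup F$, with $P$ in the exterior of $L$ and $F$ in the exteriors of the mates. Let $A$ be the annulus in the gluing torus that surrounds the arc of $L$ through the minimum. The part of the piece in the exterior of $L$ consists of $P\times I$ and a collar $A\times I$, joined by a 1-handle. A weighted 2-handle with its arc drilled out is just a collar on its attaching annulus. So the remaining part of the piece is $F\times I$, with $A\subset F\times\{1\}$. The whole piece is therefore $(P\cup F)\times I$ with one 1-handle attached. By symmetry, a piece containing a maximum is a product with one 2-handle attached. Thus $Z$ has $\ell+1$ 0-handles and $\ell h+b$ 1-handles.

The exterior of a level curve in a product $\Sigma\times I$ is built from collars of $\Sigma\times\{0\}$ and of the new torus by adding one 1-handle, along a vertical arc, and one 2-handle. Do this for each of the $q$ curves, using parallel copies of the levels. Then reorder the handles by index. The resulting Heegaard surface has genus $(\ell h+b+q)-(\ell+1)+1$.
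\end{proof}

We use this together with two observations. First, suppose that two link exteriors are glued along boundary tori, meridian to meridian, and that a meridian of the gluing torus is drilled out. The result is their union along a meridional annulus, which is the exterior of a connected sum of the links. Second, a genus $\gamma$ Heegaard surface for the exterior of a weighted link is a Heegaard surface for the orbifold, with $\X=2\gamma-2$; the components of the link are core loops.

\begin{proposition}\label{mates}
Let $K$ be as in the definition, with $b$ maxima. Let $k\geq2$, and let $p$ be a prime not dividing $k$. Then $K$ has a mate $(M^*,K^*)$, with exterior $E$, such that:
\begin{enumerate}
\item some homomorphism $\psi\colon H_1(E)\to\Z_k$ takes a meridian to $1$;
\item $\dim H_1(M^*;\F_p)=h+b$;
\item with weight $k$ on $K^*$, the orbifold $(M^*,K^*)$ is irreducible.
\end{enumerate}
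\end{proposition}
\begin{proof}
\textbf{Step 1:} We arrange (1) and (2).

Orient $K$, and orient the arcs of the partly built mate accordingly. We maintain a homomorphism $\psi$ taking every oriented meridian to $1$. On the first handlebody, choose $\psi$ to take some nonseparating boundary curve to $1$.

At each minimum, the current level contains a nonseparating curve $c$ with $\psi(c)=1$. At the first minimum this holds by our choice. At later ones the level has a puncture, and pushing that puncture around a loop meeting $c$ once changes $\psi(c)$ by $1$ or $-1$, as we please. Now consider the kernel of the map on $H_1(\,\cdot\,;\F_p)$ from the closed level to the manifold built so far. It is Lagrangian. By (F4), we can move $c$ into this kernel without changing $\psi(c)$. Attach the 2-handle along $c$, and match the new punctures with the strands of $K$ so that $c$ is the oriented meridian.

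At a maximum, the exterior changes by gluing (annulus)$\,\times I$ to annuli about two meridians on which $\psi$ agrees. So $\psi$ extends.

On the last level, $\psi$ is a multiple of the intersection number with some nonseparating curve. It therefore vanishes on a cut system containing that curve. Use (F4) to move this system into the Lagrangian kernel, and attach the last handlebody along it. This gives (1). Every 2-handle has been attached along a curve that is null-homologous mod $p$, and there are $h+b$ 1-handles. This gives (2).

\textbf{Step 2:} We reglue the mate along some of its levels.

Let $F_1,\dots,F_n\subset E$ be the levels that come just after a minimum and just before a maximum, and let $F$ be their union. Each is connected, with Euler characteristic $2-2h<0$. They cut $E$ into pieces $E_0,\dots,E_n$. The piece $E_0$ is the first handlebody, and $F_1$ is the complement in $\partial E_0$ of a neighborhood of a nonempty multicurve $\beta_0$, made up of the attaching curves of 2-handles. Likewise $E_n$ is a handlebody and $F_n$ is the complement of a multicurve $\alpha_n$. For $0<j<n$ we have $E_j=\Sigma_j\times I$, where $\Sigma_j$ is the level just after a maximum and just before a minimum. Here $F_j$ and $F_{j+1}$ are the complements of nonempty multicurves $\alpha_j\subset\Sigma_j\times\{0\}$ and $\beta_j\subset\Sigma_j\times\{1\}$. All these curves are nonseparating.

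Reglue each of the two handlebodies by a power of a map given by (F2). Reglue along each $\Sigma_j$ by a power of a pseudo-Anosov mapping class fixing the boundary. Choose the powers to act trivially on $H_1(\,\cdot\,;\Z_{pk})$. By Mayer--Vietoris, the new mate still satisfies (1) and (2). If the powers are large, then every component of $\beta_0$ has distance at least 3 from $\mathcal D(E_0)$, and similarly for $\alpha_n$ and $\mathcal D(E_n)$. Moreover, for $0<j<n$, every component of $\alpha_j$ has distance at least 3 from every component of $\beta_j$.

\textbf{Step 3:} We verify (3).

The pieces $E_j$ are irreducible and $F$ is incompressible in each of them. Hence $E$ is irreducible. By (1), there is no once-punctured sphere and, when $k=2$, no thrice-punctured sphere. When $k\geq3$, a thrice-punctured sphere is not spherical. It remains to show that an annulus $A\subset E$ with meridional boundary is boundary-parallel. By (1), $A$ is incompressible.

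Isotope $A$ so that $\partial A$ misses $F$ and $|A\cap F|$ is minimal. The curves of $A\cap F$ are then essential in $A$. Cut $A$ along them, and let $A'\subset E_j$ be a piece containing a component of $\partial A$.

We claim that $A'$ is parallel to an annulus $A''\subset\partial E_j$. If $E_j$ is one of the two handlebodies, this follows from (F1), since $\partial A'$ can be made disjoint from $\beta_0$ or $\alpha_n$. In $\Sigma_j\times I$, an incompressible annulus is boundary-parallel or is isotopic to $c\times I$ for an essential nonperipheral curve $c$ \cite{Waldhausen}. In the second case $c$ would be within distance 1 of both $\alpha_j$ and $\beta_j$, which is impossible. This proves the claim.

The annulus $A''$ cannot contain a whole component of $F$. If $A$ meets $F$, then $A''$ is therefore the union of one annulus in $\partial E$ and one annulus in $F$. Pushing across the region of parallelism then reduces $|A\cap F|$, a contradiction. So $A=A'$ and $A''\subset\partial E$.
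\end{proof}

\begin{theorem}\label{absorb}
Let $k\geq2$, and let $G=\Z_k$ act on the $k$-fold cyclic branched cover $W_2$ of any prime knot in $S^3$. There are a closed irreducible $G$-manifold $W_1$ and an equivariant sum $W=W_1\#W_2$ along an invariant essential sphere with $\g(W;G)=\g(W_1;G)$. For each $b\geq2$ one can arrange that
\[
\g(W;G)=\g(W_1;G)=k(b+2)+1,\qquad \g(W_2;G)=(k-1)(b-1).
\]
\end{theorem}
\begin{proof}
Put the knot $K$ in Morse position with $b$ maxima, choose a suitable $h$, and take a mate from Proposition \ref{mates}. Give all knots weight $k$. Let $W_1$ be the branched cover of $(M^*,K^*)$ given by $\psi$. Extend $\psi$ over the exterior of $K^*\#K$, and let $W$ be the resulting cover. The summing sphere lifts to one invariant sphere, with irreducible summands $W_1$ and $W_2$. It is essential, since $H_1(W_1;\F_p)$ surjects onto $H_1(M^*;\F_p)\neq0$, and $W_2\neq S^3$ by the Smith conjecture.

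Proposition \ref{glue} with $\ell=q=1$ gives $\X(M^*,K^*\#K)\leq2(h+b)-2$. Crossing changes turn $K$ into an unknot without changing the height function along it. Since $K^*$ is also a mate of this unknot, $\X(M^*,K^*)\leq2(h+b)-2$. Both inequalities are equalities by Lemma \ref{algebra}(1). Hence
\[
\g(W;G)=\g(W_1;G)=k(h+b-1)+1.
\]

For the last statement, let $K$ be the prime pretzel knot $P(3,\dots,3,6)$ with $b$ columns. Place the columns at increasing heights, like a staircase. Put the maximum of the upper arc joining columns $j$ and $j+1$ just above column $j+1$, and the minimum of the lower arc just below column $j$. There are $b$ maxima. A level meets $K$ in at most four points besides those on the two outer arcs, which can be drawn so that the total is at most six. So we may take $h=3$.

Give the upper and lower arcs in each of the $b$ gaps between cyclically adjacent columns a common color. This produces $3^b$ Fox colorings. By Lemma \ref{algebra}(2), a Heegaard surface of genus $\gamma$ with $2\beta$ punctures has $\gamma+\beta\geq b$, and so has $\X\geq2b(1-1/k)-2$. A $b$-bridge sphere attains this value. By \eqref{convert}, $\g(W_2;G)=(k-1)(b-1)$.
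\end{proof}

\section{Orbifold thin position and amalgamation}\label{sec:thin}

A \defn{multiple Heegaard surface} $\HH=\HH^+\sqcup\HH^-$ cuts $(M,T)$ into \defn{lower} compressionbodies $C_1,\dots,C_n$ and \defn{upper} compressionbodies $D_1,\dots,D_n$. The components of $\HH^+$ are the \defn{thick} surfaces $\partial_+C_j=\partial_+D_j$. Each component of $\HH^-$, called \defn{thin}, lies in $\partial_-D_i\cap\partial_-C_j$ for some $i<j$. The remaining negative boundary components form $\partial M$. This is \cite[Definition 4.1]{Taylor}, with the acyclic dual digraph recorded by a numbering.

For $r\in\{2,3\}$, put
\[
y(F)=|F\cap T|-r\chi(F).
\]
Since all weights are at least 2, we have $y(F)\leq r\,\X(F)$. Set
\[
\net\X(\HH)=\X(\HH^+)-\X(\HH^-),\qquad \net y(\HH)=y(\HH^+)-y(\HH^-).
\]

\begin{theorem}[after Taylor--Tomova and Taylor]\label{thin}
Let $H$ be a Heegaard surface for a nice orbifold $(M,T)$. There is a multiple Heegaard surface $\HH$ with $\net\X(\HH)\leq\X(H)$ and $\net y(\HH)\leq y(H)$, such that surgery on the spherical components of $\HH^-$ produces an irreducible orbifold.
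\end{theorem}
\begin{proof}
Apply the thinning moves of \cite{TT} to $H$ until the result is locally thin. Everything except the assertion about $y$ is \cite[Lemma 4.6, Theorem 4.7, Corollary 4.8]{Taylor}. By \cite[Lemma 4.5]{Taylor}, each move does one of the following:
\begin{enumerate}
\item[(I)] compresses a thick surface along a disc with $j\leq1$ punctures, discarding one component if the result is disconnected;
\item[(II)] removes two punctures from a thick surface;
\item[(III)] deletes a thick surface and a parallel thin surface;
\item[(IV)] given discs on opposite sides of a thick surface, replaces it by thick surfaces obtained by compressing along each disc and a thin surface obtained by compressing along both.
\end{enumerate}
Moves (III) and (IV) preserve $\net y$, and (II) decreases it. A nonseparating compression in (I) decreases $y$ by $2r-2j$. A separating one replaces a subsurface with one boundary circle by the disc. If the subsurface has positive genus, $y$ decreases. Otherwise the subsurface is a disc, which has at least $j$ punctures by niceness, and $y$ does not increase.
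\end{proof}

The next two lemmas, like Lemma \ref{reduced}, do not use the inequality on the weights at a vertex. They hold for any weighted trivalent graph. The first is a version of amalgamation; compare \cite{Schultens} and \cite[Proposition 6.3]{Taylor}.

\begin{lemma}\label{amalgamate}
Suppose that no lower compressionbody $C_j$ contains a ghost arc with an endpoint on $\partial_-C_j$. Then $(M,T)$ has a Heegaard surface $H$ with $\X(H)=\net\X(\HH)$.
\end{lemma}
\begin{proof}
Give each $C_j$ a reduced handle structure, and regard each $D_j$ as built from 2-handles and 3-handles. Suppose inductively that the union of the $C_i$ and $D_i$ with $i<j$ has been rearranged so that all its 0-handles and 1-handles come first.

The product 0-handles of $C_j$ are collars of thin surfaces or of components of $\partial M$. By hypothesis and Lemma \ref{reduced}(1), only unweighted 1-handles have feet on them. A thin surface meets the earlier 2-handles in discs, and an unpunctured foot can be isotoped off these discs in the complement of $T$. So all handles of $C_j$ can be attached before the earlier 2-handles. This completes the induction.

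The positive boundary $H$ of the union of all the 0-handles and 1-handles is a Heegaard surface. Let $\partial_0M$ be the part of $\partial M$ in the lower compressionbodies. The contribution of a handle to $\X$ does not depend on the order of attachment, so
\[
\X(H)=\X(\partial_0M)+\sum_j\big(\X(\partial_+C_j)-\X(\partial_-C_j)\big)=\net\X(\HH).\qedhere
\]
\end{proof}

From now on suppose that all weights are at most $k$, and put $s=1-1/k$. For a compressionbody $C$, let $N(C)=y(\partial_+C)-y(\partial_-C)$.

\begin{lemma}\label{repair}
Let $C$ be a lower compressionbody with $\partial_-C\neq\varnothing$. If $r=3$, assume that $T$ has no vertices. Then $N(C)\geq0$. Moreover, we can replace $\partial_+C$ by another thick surface, leaving the rest of $\HH$ unchanged, so that no ghost arc of the new lower compressionbody meets $\partial_-C$ and $\net\X$ increases by at most $\frac{s}{r-1}N(C)$.
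\end{lemma}
\begin{proof}
We first describe the moves. Let $D$ be the upper compressionbody adjacent to $\partial_+C$. Let $B$ be an arc ball or vertex ball of $C$, and let $\kappa$ be a radius from the center of $B$ to $\partial_+C$. Transfer a regular neighborhood of $\kappa$ from $C$ to $D$. Then $D$ gains a trivial ball attached by a 1-handle. What remains of $B$ is $D^2\times I$ containing vertical arcs, that is, arc balls joined by unweighted 1-handles. So both sides remain compressionbodies. We use three instances of this.
\begin{enumerate}
\item[(a)] Subdivide the 1-handle along a ghost arc by inserting an arc ball, and take this ball as $B$. The move cuts the ghost arc, creates two punctures, and increases $\X$ by at most $2s$. This is the move of \cite[Definition 6.1]{Taylor}.
\item[(b)] Let $B$ be a vertex ball and take $\kappa\not\subset T$. The move cuts all ghost arcs at the vertex, creates three punctures, and increases $\X$ by at most $3s$.
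\item[(c)] Let $B$ be a vertex ball with one edge on a ghost arc and the other two running to $\partial_+C$, with weights $w_1\leq w_2$. Take $\kappa$ along the edge of weight $w_2$. The move cuts the ghost arc and increases $\X$ by at most $s+(1-1/w_1)-(1-1/w_2)\leq s$.
\end{enumerate}
None of these moves creates a ghost arc in $C$.

Now give $C$ a reduced handle structure. The number $N(C)$ is a sum of contributions: $q-2r$ from a trivial ball with $q$ punctures, $2r$ from an unweighted 1-handle, $2r-2$ from a weighted 1-handle, and $0$ from a product 0-handle.

Deleting the unweighted 1-handles breaks $C$ into pieces. A piece missing $\partial_-C$ has connected boundary and so contributes at least $-2r$. Since $C$ is connected and $\partial_-C\neq\varnothing$, there are at least as many unweighted 1-handles as such pieces. Together they contribute a nonnegative amount, and we ignore them. The other pieces consist of product 0-handles, vertex balls, and 1-handles along ghost arcs.

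A ghost arc with both ends on $\partial_-C$ contributes $2r-2$. We apply (a) to it, at a cost of at most $2s=\frac s{r-1}(2r-2)$. If $r=3$, we are done.

Let $r=2$. In the pieces meeting $\partial_-C$, consider the graph formed by the vertices of $T$ and the ghost arcs having both ends at vertices. Take a component of this graph, with $v$ vertices and $e$ edges. It is joined to $\partial_-C$ by some number $u\geq1$ of ghost arcs. Together with these arcs, it contributes $2e+2u-v$.
\begin{itemize}
\item If $e\geq1$, then $v\leq e+1\leq2e$ and the contribution is at least $2u$. Apply (a) to each of the $u$ arcs.
\item If $e=0$ and $u\geq2$, the contribution is at least $3$. Apply (b).
\item If $e=0$ and $u=1$, the contribution is $1$. Apply (c).
\end{itemize}
In each case the cost is at most $s$ times the contribution.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{A linear lower bound}
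We first treat one factor. The weights at vertices are still unrestricted.

\begin{proposition}\label{onefactor}
Let $\HH$ be a multiple Heegaard surface for a connected $(M,T)$. Suppose that every thin sphere has at least $r+1$ punctures and that $y\geq0$ on every component of $\partial M$. If $r=3$, suppose also that $T$ has no vertices. Then
\[
\X(M,T)\leq\net\X(\HH)+\frac s{r-1}\max\{\net y(\HH),0\}.
\]
If $\net y(\HH)<0$, then $M$ is closed and has a Heegaard sphere $H$ with $y(H)=\net y(\HH)$.
\end{proposition}
\begin{proof}
We induct on the number of thick surfaces.

\textbf{Case 1:} Some lower compressionbody $C$ has $N(C)<0$.

By Lemma \ref{repair}, $\partial_-C=\varnothing$. So $\partial_+C$ is a sphere with fewer than $2r$ punctures. When $r=3$ the number of punctures is even. In either case it is at most $r+1$. Let $D$ be the adjacent upper compressionbody. If $\partial_-D=\varnothing$, then $\HH=\partial_+C$ and both conclusions hold.

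Otherwise, note that a sphere in $\partial M$ has at least $2r>r+1$ punctures. By Lemma \ref{reduced}(2), $D$ is a product and $\partial_-D$ is a thin surface. Let $C'$ be the lower compressionbody on its other side. Then $C\cup D\cup C'$ is a compressionbody. Delete $\partial_+C$ and $\partial_-D$ from $\HH$. This changes neither net invariant, and induction applies.

\textbf{Case 2:} Every lower compressionbody has $N(C)\geq0$.

With $\partial_0M$ as before,
\[
0\leq\sum_jN(C_j)=\net y(\HH)-y(\partial_0M)\leq\net y(\HH).
\]
Apply Lemma \ref{repair} to each $C_j$ with $\partial_-C_j\neq\varnothing$, and then apply Lemma \ref{amalgamate}.
\end{proof}

\begin{theorem}\label{lower}
Let $k$ be the largest order of an element of $G$ having a fixed point in $W$. For every invariant system of summing spheres $S$,
\[
\g(W;G)\ \geq\ \frac{k}{3k-2}\,\g(W|_S;G)\ \geq\ \frac13\,\g(W|_S;G).
\]
If $W$ is closed and $|G|=2$, then $\g(W;G)\geq\frac47\,\g(W|_S;G)$.
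\end{theorem}
\begin{proof}
Take $r=2$ for the first statement and $r=3$ for the second. All weights in $(M,T)=W/G$ are at most $k$. Choose a Heegaard surface $H$ minimizing $\X$, and let $\HH$ be given by Theorem \ref{thin}. By Lemma \ref{indep}, we may assume that $\ob S$ is the union of the spherical components of $\HH^-$.

Coning off the copies of $\ob S$ turns product 0-handles into trivial balls. So each component $(M_i,T_i)$ of $(M,T)|_{\ob S}$ inherits a multiple Heegaard surface $\HH_i$ with no spherical thin surface. Writing $y_i=\net y(\HH_i)$, we have
\begin{equation}\label{sums}
\sum_i\net\X(\HH_i)-\X(\ob S)\leq\X(H),\qquad \sum_iy_i-y(\ob S)\leq y(H).
\end{equation}

We check that Proposition \ref{onefactor} applies to each factor. If $r=3$, every closed surface in $(M,T)$ has an even number of punctures, all of weight 2. So $T_i$ has no vertices, and thin spheres have at least four punctures. If $r=2$, thin spheres and boundary spheres have at least three punctures. Cone off each thrice-punctured boundary sphere to a vertex. The remaining boundary components have $y\geq0$. A Heegaard surface for the coned pair is one for $(M_i,T_i)$, because removing the cone points turns vertex balls back into products.

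We claim that
\begin{equation}\label{positive}
\sum_i\max\{y_i,0\}\leq\max\{y(H),0\}.
\end{equation}
This is clear if every $y_i$ is negative. Otherwise, choose a spanning tree for the dual graph of $\ob S$, rooted at a factor with $y_i\geq0$. To each factor with $y_i<0$, assign the component $P_i$ of $\ob S$ leading from it towards the root. These components are distinct. Such a factor has a Heegaard sphere $H_i$ with $y(H_i)=y_i$. If $P_i$ is punctured then $T_i\neq\varnothing$, and if $P_i$ has three punctures then $T_i$ has a vertex. By Lemma \ref{reduced}(2), $H_i$ has at least as many punctures as $P_i$. Thus $y_i-y(P_i)\geq0$. Every other component $P$ of $\ob S$ has $-y(P)>0$. So \eqref{positive} follows from \eqref{sums}.

Combining Proposition \ref{onefactor}, \eqref{sums}, \eqref{positive} and $y(H)\leq r\X(H)$ gives
\[
\X\big((M,T)|_{\ob S}\big)\leq\X(H)+\X(\ob S)+\frac{rs}{r-1}\max\{\X(H),0\}.
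\]
Multiply by $|G|/2$ and use \eqref{convert}. Since $W|_S$ has at most $|S|+1$ components,
\[
\g(W|_S;G)\leq\g(W;G)+\frac{rs}{r-1}\max\{\g(W;G)-1,0\}\leq\Big(1+\frac{rs}{r-1}\Big)\g(W;G).
\]
The last coefficient is $3-2/k$ when $r=2$. It is at most $7/4$ when $r=3$ and $k\leq2$.
\end{proof}

\subsection{Sharpness}
Fix $k\geq2$. Let $r=2$ if $k\geq3$, and let $r=3$ if $k=2$. All links below have weight $k$. We will construct actions for which $\g(W|_S;G)/\g(W;G)$ approaches $1+rs/(r-1)$.

Let $\tau_2\subset D^2\times I$ be the rational tangle formed by a column of three crossings next to a column of one crossing of the same sign, with its left endpoints in $D^2\times\{0\}$ and its right endpoints in $D^2\times\{1\}$. It pairs its endpoints as the product tangle does. So it is the image of the product tangle under a pure mapping class of the four-punctured sphere, extended over the ball. This mapping class is a word in Dehn twists about curves enclosing one end of each strand.

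Next take the product tangle with three strands, and apply such a word for each of the three pairs of strands. Use curves bounding thin neighborhoods of arcs between the relevant endpoints. The word for one pair becomes trivial when either strand of that pair is forgotten. We obtain a trivial (that is, boundary-parallel) tangle $\tau_3$ in which every pair of strands forms a copy of $\tau_2$.

For $m\geq2$, join $2m$ copies of $\tau_r$ cyclically, producing a link $J_1\cup\dots\cup J_r$ in a solid torus $V$. Double $V$ to obtain $S^2\times S^1$, and let $J_0$ be the core of the second solid torus. Put $\Lambda=J_0\cup J_1\cup\dots\cup J_r$. A meridian of $J_0$ is a meridian of $V$. In the first homology of the exterior of $\Lambda$, the meridians $\mu_1,\dots,\mu_r$ are part of a basis, and $\mu_0=\pm(\mu_1+\dots+\mu_r)$.

\begin{lemma}\label{gadget}
The orbifold $(S^2\times S^1,\Lambda)$ is irreducible, and $\X(S^2\times S^1,\Lambda)\geq rs(2m-1)-2$.
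\end{lemma}
\begin{proof}
Fix $1\leq i<j\leq r$. An unknotted embedding of $V$ in $S^3$ takes $J_i\cup J_j$ to the pretzel link $P(3,1,\dots,3,1)$ with $4m$ columns. The exterior of $J_0\cup J_i\cup J_j$ is the exterior of this link together with its axis. The pretzel diagram is reduced, prime and alternating, and the link is not a 2-braid. The axis is perpendicular to the projection plane, passes through two nonadjacent regions, and bounds a twice-punctured disc. By Adams' theorem on augmented alternating links \cite{Adams}, the exterior is hyperbolic.

A spherical surface has at most two punctures. For $k\geq3$ this follows from the weights. For $k=2$ it follows because $\Lambda$ is null-homologous mod 2. Choose $i,j$ so that all its punctures lie on $J_0\cup J_i\cup J_j$. By hyperbolicity, it bounds a ball meeting this sublink in at most one unknotted arc. Any remaining component of $\Lambda$ generates $H_1(S^2\times S^1)$, and so lies outside the ball. This proves irreducibility.

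Give the four arcs at each one-crossing column a common color. This produces $3^{2m}$ Fox colorings of the pretzel link. Each takes a meridian of $V$ to the square of a transposition, and so defines a homomorphism from $\pi_1\big((S^2\times S^1)\setminus(J_i\cup J_j)\big)$ to $\mathfrak S_3$. Let $H$ be a Heegaard surface for $(S^2\times S^1,\Lambda)$ of genus $\gamma$, with $|H\cap J_i|=2\beta_i$. It is also a Heegaard surface for every sublink. Lemma \ref{algebra}(2) gives $\gamma+\beta_i+\beta_j\geq2m-1$. Averaging over the pairs and using $rs\leq2$, we find
\[
\X(H)+2\ \geq\ 2\gamma+2s\sum_{i=1}^r\beta_i\ \geq\ rs\Big(\gamma+\frac2r\sum_{i=1}^r\beta_i\Big)\ \geq\ rs(2m-1).\qedhere
\]
\end{proof}

\begin{theorem}\label{sharp}
The constant $k/(3k-2)$ is optimal for every $k\geq3$, even for closed $W$. When $k$ is odd it is optimal for $G=\Z_k$. The constants $1/3$ and $4/7$ are also optimal.
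\end{theorem}
\begin{proof}
Let $L_0\subset S^3$ be an unknot in Morse position with $m$ maxima that meets each level in at most four points: it zigzags upward and returns along one monotone strand. Form $L_{j+1}$ from $L_j$ by replacing a thin tubular neighborhood of each component with $(V,J_1\cup\dots\cup J_r)$, placing one copy of $\tau_r$ at each of the $2m$ critical points.

Being trivial, $\tau_r$ can be drawn near a maximum as $r$ caps above a $2r$-strand braid, and similarly near a minimum. Each strand then has just one critical point there. So $L_n$ has $r^n$ components, each having $m$ maxima and meeting each level in at most four points. Choose a mate for each component by Proposition \ref{mates}, with $h=2$, and form $Z$ as in Section \ref{sec:sub}.

Let $a=(r^n-1)/(r-1)$. The manifold $Z$ is the union of the exterior of $L_0$, $a$ copies of the exterior of $\Lambda$, and the exteriors of $r^n$ mates. They are glued in the pattern of a tree along $a+r^n$ tori, meridian to meridian. Each torus has a meridian lying in a level surface. Drilling out one such meridian from each torus gives the exterior of the singular link of an orbifold $(M,T)$, which is a connected sum of the mates and the copies of $(S^2\times S^1,\Lambda)$. We discard the trivial summand $(S^3,L_0)$, and let $\ob S$ be the remaining summing spheres. All factors are irreducible.

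Proposition \ref{glue} bounds $\X(M,T)$ from above. Lemma \ref{algebra}(1), Proposition \ref{mates}(2) and Lemma \ref{gadget} bound the factors from below. For fixed $n$, as $m\to\infty$,
\begin{equation}\label{estimates}
\X(M,T)\leq2r^nm+O(1),\qquad \X\big((M,T)|_{\ob S}\big)\geq2r^nm+2arsm-O(1).
\end{equation}

It remains to find a manifold cover. If $k$ is odd or $k=2$, let $G=\Z_k$ and send each of $\mu_1,\dots,\mu_r$ to $1$; note that $r$ is a unit mod $k$. If $k\geq4$ is even, let $G=\Z_k\times\Z_k$ and send $\mu_1,\mu_2$ to a basis. In both cases we get a surjection from the first homology of the exterior of $\Lambda$ to $G$ that takes every meridian to an element of order $k$. The exterior of each mate also has a homomorphism to $G$ taking its meridian to an element of order $k$. The automorphisms of $G$ act transitively on such elements, so these homomorphisms can be matched one at a time along the tree.

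The resulting branched cover is a closed connected $G$-manifold $W$ with quotient $(M,T)$, and its nontrivial point stabilizers are cyclic of order $k$. The preimage $S$ of $\ob S$ is an invariant system of summing spheres. By \eqref{convert} and \eqref{estimates},
\[
\liminf_{m\to\infty}\frac{\g(W|_S;G)}{\g(W;G)}\ \geq\ 1+\frac{ars}{r^n}\ =\ 1+\frac{rs}{r-1}\big(1-r^{-n}\big).
\]
As $n\to\infty$, the right side tends to $3-2/k$ for $k\geq3$, and to $7/4$ for $k=2$. Letting $k\to\infty$ shows that $1/3$ is optimal.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

The upper bound comes from the construction that bounds the tunnel number of a composite knot: two Heegaard surfaces are joined by a tube that avoids the singular set.

\begin{theorem}\label{upper}
If every component $P$ of an invariant system of summing spheres $S$ separates, and $G_P$ denotes the stabilizer of $P$, then
\[
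\g(W;G)\leq\g(W|_S;G)+\sum_{P}\big(|G_P|-1\big).
\]
For every finite $G\subset SO(3)$, equality holds for some closed $W$ with $S$ a single essential sphere.
\end{theorem}
\begin{proof}
Suppose that $(M,T)$ is the sum of $(M_1,T_1)$ and $(M_2,T_2)$ along a spherical surface $Q$. We claim that
\begin{equation}\label{tube}
\X(M,T)\leq\X(M_1,T_1)+\X(M_2,T_2)+2.
\end{equation}
Take minimal splittings $M_i=C_i\cup_{H_i}D_i$. After adding a cancelling pair of handles if necessary, we may assume that the summing point is the center of a trivial ball 0-handle $B_i$ of $C_i$. In the sum, what remains of $B_1\cup B_2$ is a product $Q\times I$. Shrink the feet of the 1-handles, and choose a vertical arc $\kappa\subset Q\times I$ missing $T$ and all these feet.

The union of $D_1$, $D_2$ and a neighborhood of $\kappa$ is a compressionbody. Its complement consists of $(Q\setminus\text{disc})\times I$, which is a ball containing vertical arcs, together with the other handles of $C_1$ and $C_2$. This is also a compressionbody. The new Heegaard surface has $\X=\X(H_1)+\X(H_2)+2$, proving \eqref{tube}.

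The dual graph of $\ob S$ is the quotient of a tree by a finite group acting without inversions, so it is a tree. By induction, $\X(M,T)\leq\X((M,T)|_{\ob S})+2|\ob S|$. Now $|G||\ob S|=\sum_P|G_P|$, and $W|_S$ has $|S|+1$ components. The inequality follows from \eqref{convert}.

We turn to equality. For trivial $G$ it is Haken's lemma, and for cyclic $G$ it is \cite[Theorem 6.4]{Taylor}. Otherwise, $S^3/G$ is $S^3$ with a planar theta graph $\theta$ as singular set. Let $C$ be a regular neighborhood of $\theta$, let $D$ be the complementary genus two handlebody, and let $\psi\colon\pi_1(\partial D)\to G$ describe the cover. Fix a prime $p$ not dividing $|G|$.

By (F4), we can reglue $D$ to $C$, preserving $\psi$ up to conjugacy, so that the two handlebodies determine the same Lagrangian mod $p$. Then reglue by a large power of a map from (F2), choosing a power that preserves $\psi$ up to conjugacy and acts trivially on homology mod $p$. We obtain an orbifold $(M_1,\theta)=W_1/G$ with $\dim H_1(M_1;\F_p)=2$, in which the three meridians of $\theta$ have distance at least 3 from $\mathcal D(D)$.

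A punctured spherical surface meets $D$ in an incompressible annulus or pair of pants bounded by meridians. By (F1), this surface is boundary-parallel in $D$, so the sphere bounds an arc ball or a vertex ball. Since $D$ is irreducible, so are $(M_1,\theta)$ and $W_1$. Also $W_1\neq S^3$, since $H_1(W_1;\F_p)$ surjects onto $H_1(M_1;\F_p)$.

The surface $\partial D$ and Lemma \ref{algebra}(1) give $\X(M_1,\theta)=2$, so $\g(W_1;G)=|G|+1$. A vertex of $\theta$ lifts to a fixed point of $G$. Let $W$ be the sum of $W_1$ and its mirror image at this point. The underlying manifold of $W/G$ has first homology of dimension $4$ over $\F_p$. Lemma \ref{algebra}(1) gives
\[
\g(W;G)\geq3|G|+1=2\g(W_1;G)+|G|-1,
\]
so equality holds.
\end{proof}

\end{document}
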